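# Treatment Effects with a Small Number of Time Periods: Which Models Identify Them, and How Many Periods Are Needed

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper characterizes the models for untreated potential outcomes in which a fixed number of time periods identifies the Average Treatment Effect on the Treated (ATT). Outcomes may be any analytic function of fixed effects, shocks and time effects that is monotone in one shock. The shocks have the same distribution in each period and are otherwise unrestricted. We show that exactly two classes of models identify the ATT: changes-in-changes and interactive fixed effects. In every other model, for almost all time effects, no finite number of periods suffices, even with panel data and known time effects. In these two classes, repeated cross sections generically identify the ATT with unknown time effects and no instruments. For the $R$-factor model of Callaway and Karami (2023), we find the exact number of pre-treatment periods needed for generic identification, for any set of discrete covariates. It is $R+1$ when enough covariates have time invariant effects, $\binom{R+2}{2}$ with at least $R+1$ covariate values whose effects are unrestricted, and $\binom{2R+2}{R}$ without covariates. The ATT is then estimable at the parametric rate.

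## 1 Introduction

To estimate a treatment effect from a few periods of data, a researcher has to predict how the treated group would have fared without treatment. Difference in differences does so by assuming that unobserved differences between the groups matter equally in every period. Two generalizations have been especially influential. The changes-in-changes model of Athey and Imbens (2006) lets outcomes be a different increasing function of a single unobservable in each period. The interactive fixed effects model allows several unobservables but has them enter linearly:
$$
Y_{it}(0)=X_i'\beta_t+\xi_i+\lambda_i'F_t+U_{it}. \tag{1}
$$

Callaway and Karami (2023) show that, with $R$ factors, $R+1$ pre-treatment periods identify the ATT in (1). They need $R$ covariates that are correlated with $\lambda_i$ and whose own effects are constant over time. Their argument allows arbitrary serial dependence and works with repeated cross sections. It raises two questions. Is the linear factor structure needed, or is it one of many models that would work? And are the special covariates needed? Callaway and Karami count a shortage of such covariates, and doubt about their validity, among the main obstacles in applications.

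This paper answers both questions under *time homogeneity*: given the fixed effects and treatment status, the shocks have the same distribution in every period. Serial dependence, dependence between shocks and fixed effects, and treated potential outcomes are all unrestricted.

First, the factor structure is needed. Consider any smooth nonseparable model $Y_{it}(0)=g(\lambda_i,U_{it},F_t)$. Theorem 1 shows that if finitely many periods identify the ATT for a set of time effects of positive measure, then $g$ is a changes-in-changes model or an interactive fixed effects model. Theorem 2 proves the converse with unknown time effects. Only changes-in-changes identifies the whole counterfactual distribution.

Second, the special covariates are not needed. The $k$th central moment of untreated outcomes in (1) is a polynomial of degree at most $k$ in $F_t$. Pre-treatment periods reveal these polynomials, and the untreated group's post-treatment moments then reveal the post-treatment factor. Theorems 3 and 4 show that this argument uses exactly as many periods as any method must. With one factor and no covariates, the number is four.

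These results have two costs. Callaway and Karami do not assume time homogeneity, so it replaces their exclusion restriction. Also, with several factors and few covariates, the required number of periods is large.

Section 2 contains the identification results and Section 3 the lower bound on the number of periods. Section 4 covers estimation and Section 5 gives extensions. The longer proofs are in the Appendix.

**Related Literature**

Existing short-panel methods recover the factors from an additional source of information. One source is instruments (Holtz-Eakin, Newey and Rosen, 1988; Ahn, Lee and Schmidt, 2013; Callaway and Karami, 2023; Brown and Butts, 2025). Another is variation in treatment timing (Callaway and Tsyawo, 2023). A third is a restriction on serial dependence (Freyberger, 2018; Imbens, Kallus and Mao, 2021; Ishimaru, 2026). We use none of these. Freyberger and Ishimaru obtain identification in nonlinear models by assuming forms of independence over time. Theorem 1 shows that time homogeneity cannot take the place of that assumption.

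Time homogeneity appears in Manski (1987) and Athey and Imbens (2006). Chernozhukov, Fernández-Val, Hahn and Newey (2013) combine it with location and scale time effects. Chernozhukov, Deaner, Gao, Hausman and Newey (2026) allow trends but leave period-specific effects aside. Our characterization says which time effects can be allowed. It is similar in spirit to Chamberlain's (2010) characterization of the logit model.

Several ideas in the proofs come from elsewhere. Chay and Lee (2000) use within-group wage variances to learn about the changing return to a scalar unobserved skill. Goncharov (1988) and Basu and Bresler (2000) recover unknown viewing angles in tomography from polynomial moment conditions. Theorem 1 is related to work on linear superpositions (Vitushkin and Henkin, 1967), and the dimension count in Lemma 1 is the one behind Bol's (1932) bound in web geometry. Step 2 in the proof of Theorem 2 follows a counting idea of Sontag (2002).

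## 2 Identification

### 2.1 Notation and Parameters of Interest

There are $m\ge1$ pre-treatment periods and one post-treatment period, $T=m+1$. The indicator $D$ marks the treated group, and $0<P(D=1)<1$. Observed outcomes are $Y_t=Y_t(0)$ for $t\le m$ and $Y_T=DY_T(1)+(1-D)Y_T(0)$. All outcomes have finite means, and
$$
ATT=E[Y_T(1)-Y_T(0)\mid D=1].
$$
Panel data reveal the joint law of $(Y_1,\dots,Y_T,D)$. Repeated cross sections reveal the law of $(Y_t,D)$ for each $t$. A parameter is *identified* at a data generating process (DGP) if it has the same value at every DGP in the model with the same observed laws. Covariates are introduced in Section 2.3.

**Assumption 1 (Model for Untreated Potential Outcomes).** $Y_t(0)=g(\lambda,U_t,F_t)$, where $\lambda\in\mathcal L$, $U_t\in\mathbb R^d$, and $F_t\in\mathcal F$ is nonrandom. The sets $\mathcal L$ and $\mathcal F$ are connected open subsets of Euclidean spaces. The function $g(l,u,f)$ is real analytic and $\partial g/\partial u_1>0$. As $u_1$ ranges over $\mathbb R$, $g$ ranges over an open interval $I$ that does not depend on the other arguments.

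**Assumption 2 (Time Homogeneity).** The law of $U_t$ given $(\lambda,D)$ is the same for $t=1,\dots,T$.

The fixed effects, shocks and time effects can have any finite dimension. Assumption 2 allows any selection on $\lambda$. It generally rules out selection on the shock in a particular period.

We call a DGP *regular* if, in each group, the law of $(\lambda,U_1,\dots,U_m)$ dominates a positive multiple of Lebesgue measure on $O\times(O')^m$ for some open balls $O$ and $O'$. A continuous positive density is enough.

A property of a finite-dimensional parameter holds *generically* if it holds outside the zero set of a polynomial that is not identically zero on the parameter space. We use two standard facts about polynomial maps between complex varieties (Harris, 1992, Lectures 3, 7 and 11).

**(A1)** Images of constructible sets are constructible, as is the set of points whose fiber has a given dimension. If all fibers have dimension at most $e$, the dimension of the domain exceeds that of the image by at most $e$. If the domain is irreducible, this difference equals the dimension of the fiber through a generic point.

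**(A2)** Let $\Phi$ be a polynomial map on an irreducible variety. If a polynomial function $c$ is constant on the fiber of $\Phi$ through a generic point, then $c\,B(\Phi)=A(\Phi)$ for some polynomials $A$ and $B$ with $B(\Phi)\not\equiv0$.

### 2.2 The Models that Identify the ATT

Write $x=(l,u)\in\mathcal X=\mathcal L\times\mathbb R^d$ and $g_f=g(\cdot,f)$. We call $g$ a *changes-in-changes model* if $g_{f'}$ is a strictly increasing function of $g_f$ for all $f$ and $f'$. The unobservables then enter through one scalar index.

Let $V$ be the linear span of the constant $1$ and all the functions $g_f$. The *rank* of $g$ is $r=\dim V-1$. If $r$ is finite, then
$$
Y_t(0)=\theta(F_t)+a(\lambda,U_t)'b(F_t)
$$
for $r$-dimensional functions $a$ and $b$. By Assumption 2, $E[a(\lambda,U_t)\mid\lambda,D]$ does not depend on $t$. The outcome is therefore a time effect, plus time invariant loadings times $r$ factors, plus an error with conditional mean zero. We call any model of finite rank an *interactive fixed effects model*. Without covariates, model (1) has rank $R+1$.

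**Theorem 1 (Necessity).** *Let Assumptions 1 and 2 hold, fix $m$, and suppose that $g$ is not a changes-in-changes model. For almost every $(F_1,\dots,F_T)$, the following hold at every regular DGP, even with panel data and with $g$ and $F_1,\dots,F_T$ known.*

*(a) The law of $Y_T(0)$ given $D=1$ is not identified.*

*(b) If the rank of $g$ exceeds $(m-1)(2m-1)$, and in particular if it is infinite, the ATT is not identified.*

The proof perturbs the treated group's unobservables in a way that no pre-treatment period can detect. The first lemma produces the perturbation for cross sections.

**Lemma 1.** *Suppose that $g$ is not a changes-in-changes model. Let $\mathcal V$ be a set of analytic functions on $\mathcal X$ that, together with $1$, spans a space of dimension greater than $1+(m-1)(2m-1)$. Then there is a linear differential operator $L$ in $x$, with coefficients analytic in $(x,f_1,\dots,f_m)$, such that*
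$$
L[\phi(g_{f_t})]\equiv0\quad\text{for all smooth }\phi\text{ and all }t\le m,
$$
*while $Lv\not\equiv0$ for some $v\in\mathcal V$.*

*Proof.* Let $\partial^{\le k}v(x)$ be the vector of partial derivatives of $v$ at $x$ of orders $0$ to $k$. For $\mathbf f=(f_1,\dots,f_m)$, let $\Gamma_k(x,\mathbf f)$ be the matrix with columns $\partial^{\le k}(g_{f_t}^{\,j})(x)$ for $t\le m$ and $0\le j\le k$. Let $S_k(x,\mathbf f)$ be its column space, and let $r_k$ be its largest rank over all $(x,\mathbf f)$. Replacing $\phi$ by its Taylor polynomial shows that $S_k(x,\mathbf f)$ contains $\partial^{\le k}[\phi(g_{f_t})](x)$ for every smooth $\phi$.

Suppose that, for some $k$ and $v\in\mathcal V$, the matrix $[\Gamma_k,\ \partial^{\le k}v]$ has a minor of order $r_k+1$ that is not identically zero. This minor must use the last column. As a function of that column, it defines a linear differential operator $L$ with $Lv\not\equiv0$. All minors of $\Gamma_k$ of order $r_k+1$ vanish identically, so $L[\phi(g_{f_t})]\equiv0$. It remains to show that such a minor exists. Suppose that none does.

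The gradients $\nabla g_f(x)$ and $\nabla g_{f'}(x)$ are not parallel for all $(x,f,f')$. To see this, use $(l,g_f,u_2,\dots,u_d)$ as coordinates on $\mathcal X$. They range over $\mathcal L\times I\times\mathbb R^{d-1}$. Parallel gradients would make $g_{f'}$ a strictly increasing function of $g_f$ alone, which is the changes-in-changes case.

A nonzero analytic function on a connected open set vanishes only on a null set. We can therefore choose $x$, $\mathbf f=(f_1,\dots,f_m)$ and $\mathbf f'=(f_{m+1},\dots,f_{2m})$ with two properties. The $2m$ linear forms $\ell_t(z)=\nabla g_{f_t}(x)'z$ are pairwise linearly independent, and both $\Gamma_k(x,\mathbf f)$ and $\Gamma_k(x,\mathbf f')$ have rank $r_k$ for every $k$. Since no larger minor is nonzero,
$$
\partial^{\le k}v(x)\in S_k(x,\mathbf f)\cap S_k(x,\mathbf f')\qquad\text{for all }k\text{ and all }v\in\mathcal V\cup\{1\}. \tag{2}
$$

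We bound the dimension of this intersection. Let $\mathcal R$ be the space of tuples $(\phi_1,\dots,\phi_{2m})$ of polynomials of degree at most $k$, without constant terms, such that
$$
\partial^{\le k}\Big[\sum_{t=1}^{2m}\phi_t\big(g_{f_t}-g_{f_t}(x)\big)\Big](x)=0.
$$
Modulo constants, the intersection is the image of $\mathcal R$ under the map that keeps the first $m$ terms of this sum.

Filter $\mathcal R$ by the lowest degree $j$ that appears in any $\phi_t$. The coefficients $c_t$ of degree $j$ satisfy $\sum_tc_t\ell_t^{\,j}=0$. Any $j+1$ or fewer of the powers $\ell_t^{\,j}$ are linearly independent, as one sees by restricting to a generic plane and using a Vandermonde determinant. Degree $j$ therefore contributes at most $\max(2m-j-1,0)$ dimensions, and
$$
\dim\mathcal R\le\sum_{j=1}^{2m-2}(2m-j-1)=(m-1)(2m-1).
$$
This bound does not depend on $k$. On any finite-dimensional space of analytic functions, $v\mapsto\partial^{\le k}v(x)$ is injective for large $k$. By (2), the span of $\mathcal V\cup\{1\}$ has dimension at most $1+(m-1)(2m-1)$, a contradiction. ∎

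The second lemma turns perturbations of cross sections into a perturbation of a panel.

**Lemma 2.** *For $t=1,\dots,N$, let $y_t$ be the first coordinate of a vector $s_t$, let $\rho_t(s_t)$ be a probability density, and let $\delta_t(l,s_t)$ be an integrable function whose $y_t$-marginal is zero. Suppose that all the $\delta_t$ have the same $l$-marginal $\delta_0$. Then*
$$
\delta=\sum_{t=1}^N\delta_t(l,s_t)\prod_{t'\ne t}\rho_{t'}(s_{t'})-(N-1)\,\delta_0(l)\prod_{t=1}^N\rho_t(s_t)
$$
*has $(l,s_t)$-marginal $\delta_t$ for each $t$, and its $(y_1,\dots,y_N)$-marginal is zero.*

*Proof.* In the $(l,s_t)$-marginal, the other $N-1$ terms of the sum each give $\delta_0\rho_t$, and these cancel the last term. In the $(y_1,\dots,y_N)$-marginal, every term of the sum vanishes by assumption. The last term vanishes because $\int\delta_0=0$. ∎

*Proof of Theorem 1.* Apply Lemma 1 with $\mathcal V=\{g_f^{\,j}:f\in\mathcal F,\ j\ge1\}$ for part (a), and with $\mathcal V=\{g_f:f\in\mathcal F\}$ for part (b). We obtain $L$ and a power $j$, equal to one in part (b), such that $L[g_{F_T}^{\,j}](x)$ is a nonzero analytic function of $(x,F_1,\dots,F_T)$. For almost every $(F_1,\dots,F_T)$, it is nonzero on a dense open set of $x$. Fix such time effects and a regular DGP.

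Let $O$ and $O'$ be the treated group's balls. Choose $x^*=(l^*,u^*)\in O\times O'$ with $L[g_{F_T}^{\,j}](x^*)\ne0$. Let $\chi\ge0$ be a smooth bump supported close to $x^*$, and set $\psi=L^*\chi$, where $L^*$ is the formal adjoint. Integration by parts gives
$$
\int\psi\,\phi(g_{F_t})\,dx=0\quad(t\le m,\ \phi\text{ smooth}),\qquad\int\psi\,g_{F_T}^{\,j}\,dx\ne0. \tag{3}
$$

Put $s_t=(g(l,u,F_t),u_2,\dots,u_d)$. The map $(l,u)\mapsto(l,s_t)$ is a diffeomorphism. Choose closed balls $C_0$ around $l^*$ and $C_t$ around $s_t(x^*)$ such that $C_0\times C_t$ lies in the image of $O\times O'$. Take the support of $\chi$ small enough that its image lies in $C_0\times C_t$ for each $t\le m$.

Let $\delta_t$ be the density of the image of the signed measure $\psi\,dx$, and let $\rho_t$ be uniform on $C_t$. By (3), Lemma 2 applies with $N=m$. The resulting $\delta$ is bounded and supported on $C_0\times\dots\times C_m$. On that set, the treated group's law of $(\lambda,s_1,\dots,s_m)$ dominates a positive multiple of Lebesgue measure. Adding $\eta\delta$ to this law therefore gives a probability law when $|\eta|$ is small.

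Under the new law, $(Y_1,\dots,Y_m)$ has its original joint distribution. For every $t\le m$, the law of $(\lambda,U_t)$ is the original one plus $\eta\psi\,dx$. Draw $U_T$ given $\lambda$ so that the same is true for $t=T$. Draw $Y_T(1)$ from its original conditional law given $(Y_1,\dots,Y_m)$, and leave the untreated group unchanged.

Both assumptions still hold, and the panel data have the same law. By (3), the treated group's law of $Y_T(0)$ has changed. When $j=1$, its mean has changed. ∎

Theorem 1 gives the researcher panel data and the time effects. The converse needs neither.

**Theorem 2 (Sufficiency).** *Let Assumptions 1 and 2 hold. Suppose that $g$ is known, the time effects are unknown, and only repeated cross sections are observed.*

*(a) If $g$ is a changes-in-changes model, the law of $Y_T(0)$ given $D=1$ is identified at every regular DGP.*

*(b) Suppose that $g$ has finite rank $r$, and let $K=2r+4$. Let $V_K$ be the finite-dimensional space spanned by products of $K$ elements of $V$, and restrict the model to DGPs under which these products are integrable. If $m\ge\binom{3r+4}{r}+r$ and the untreated group's expectations of the functions in $V_K$ are generic, then the ATT is identified for almost every $(F_1,\dots,F_T)$.*

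The proof is in the Appendix. Part (a) is essentially the result of Athey and Imbens (2006).

**Remark 1.** Suppose that log earnings follow a one-factor model, so that $Y_t(0)=\exp(\lambda F_t+U_t)$. This is not a changes-in-changes model, and its rank is infinite. Finitely many periods generically identify the ATT for log earnings. For almost all time effects, no number of periods identifies the ATT for earnings at a regular DGP.

**Remark 2.** The quadratic order of the bound in Theorem 1(b) is sharp. For even $m$, let $p(y)=\sum_{k<m}y^k/k!$, which has a positive derivative, and let $g=p(f_1u+f_2l)$ with $f_1>0$. The rank is $(m-1)(m+2)/2$. With known time effects, $m$ periods reveal the laws of $m$ linear combinations of $(U_t,\lambda)$. If no two combinations are proportional, these determine all moments of order below $m$ (when finite), and hence the ATT.

### 2.3 Identification without Covariates with Time Invariant Effects

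We now return to model (1) and find the exact number of periods that it requires. Write $\varepsilon_t=\xi+U_t$, and let $Z$ be an observed, time invariant, discrete covariate.

**Assumption 3 (Interactive Fixed Effects).** $Y_t(0)=X'\beta_t+\lambda'F_t+\varepsilon_t$ with $\lambda,F_t\in\mathbb R^R$ and $R\ge1$. The law of $\varepsilon_t$ given $(\lambda,Z,D)$ does not depend on $t$.

**Assumption 4 (Covariates).** $Z$ takes the values $1,\dots,J$, each with positive probability in both groups. When $Z=j$, $X$ equals a known vector $X_j$ that includes an intercept. The $J\times K_X$ matrix $\mathbf X$ with rows $X_j'$ has rank $K_X$.

The $\beta_t$, the $F_t$ and all distributions are unknown. Covariates with time invariant effects are part of $Z$ but not of $X$, and their effects are absorbed in $\varepsilon_t$. Thus $J-K_X$ counts the exclusion restrictions. If $J=K_X$, every covariate cell has its own unrestricted time effects. Define
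$$
\kappa=\begin{cases}1&\text{if }J-K_X\ge R,\\[2pt]\big\lceil (R+1+K_X)/J\big\rceil&\text{otherwise,}\end{cases}
\qquad\qquad m^*=\binom{R+\kappa}{\kappa}. \tag{4}
$$
In the second case $\kappa\ge2$. We assume that $(\varepsilon_t,\lambda)$ has finite moments of order $\kappa$.

Let $\Pi_k$ be the space of polynomials of degree at most $k$ in $R$ variables, so that $m^*=\dim\Pi_\kappa$. In the cell with $Z=j$ and $D=d$, let $a_{jd}(f)$ be the mean of $\varepsilon_t+\lambda'f$, and let $P_{jdk}(f)$ be its $k$th central moment. Then $a_{jd}\in\Pi_1$ and $P_{jdk}\in\Pi_k$, and neither depends on $t$. Their coefficients are, up to fixed constants, the means and mixed central moments of $(\varepsilon_t,\lambda)$. No polynomial identity links these coefficients.

To remove $\beta_t$, let $\mathbf N$ be a $(J-K_X)\times J$ matrix of full row rank with $\mathbf{NX}=0$, and put
$$
b_i=\sum_j\mathbf N_{ij}\,a_{j0},\qquad c_j=a_{j1}-a_{j0}.
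$$
Repeated cross sections reveal the following values for $2\le k\le\kappa$, which we collect in a vector $M$:
$$
b_i(F_t),\ P_{j0k}(F_t)\quad(t\le T),\qquad\qquad c_j(F_t),\ P_{j1k}(F_t)\quad(t\le m). \tag{5}
$$
Let $\Delta_{jT}$ be the treated mean of $Y_T$ minus the untreated mean in cell $j$. Then
$$
ATT=\sum_jP(Z=j\mid D=1)\,\big(\Delta_{jT}-c_j(F_T)\big). \tag{6}
$$

The post-treatment values in (5) give $J\kappa-K_X$ equations for the $R$ coordinates of $F_T$. If the equations are linear, $R$ of them suffice. Otherwise one more is needed to exclude other solutions. This explains the definition of $\kappa$. The difficulty is that the polynomials must first be learned from their values at points that are themselves unknown.

**Theorem 3.** *Let Assumptions 3 and 4 hold, and let $m\ge m^*$. There are real polynomials $A_1,\dots,A_J$ and $B$, which do not depend on the DGP, such that*
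$$
B(M)\,c_j(F_T)=A_j(M),\qquad j=1,\dots,J, \tag{7}
$$
*and such that $B(M)\ne0$ for generic values of the factors and of the cell moments of $(\varepsilon_t,\lambda)$ up to order $\kappa$. Whenever $B(M)\ne0$, equations (6) and (7) identify the ATT from repeated cross sections.*

The main step is the following lemma, which is used again in Section 5.

**Lemma 3.** *Let $\kappa\ge2$ and $m\ge\dim\Pi_\kappa$. Let $a\ge0$ and $1\le q\le J$ be integers with $a+q(\kappa-1)\ge R+1$. Consider points $F_1,\dots,F_T\in\mathbb C^R$ and two lists of complex polynomials.*

- *The first list has $a$ members of $\Pi_1$ and $q$ members of each of $\Pi_2,\dots,\Pi_\kappa$. It is evaluated at all $T$ points.*
- *The second list has members $c_1,\dots,c_J$ of $\Pi_1$ and $J$ members of each of $\Pi_2,\dots,\Pi_\kappa$. It is evaluated at the first $m$ points.*

*For generic points and lists, any other points and lists that give the same values also give the same $c_1(F_T),\dots,c_J(F_T)$.*

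*Proof.* Since $m\ge\dim\Pi_\kappa$, generic points $F_1,\dots,F_m$ have the *interpolation property*: a member of $\Pi_\kappa$ that vanishes at all of them is zero.

*Step 1: finitely many candidates.* Set $c_1$ aside. Let $\Psi$ map $F_1,\dots,F_m$ and the remaining polynomials to their values at these $m$ points. Its domain is the open set on which the points affinely span $\mathbb C^R$. An element of the kernel of its Jacobian consists of vectors $v_1,\dots,v_m$ and, for each polynomial $P$, a polynomial $\dot P$ with the same degree bound, such that
$$
\nabla P(F_t)'v_t+\dot P(F_t)=0,\qquad t\le m. \tag{8}
$$
We exhibit a point where this kernel has dimension at most $R(R+1)$.

For $2\le k\le\kappa-1$, pair each member of $\Pi_k$ in the first list with a different member of $\Pi_{\kappa+1-k}$ in the second. This gives $q(\kappa-2)$ pairs. There are also $a+J-1$ members of $\Pi_1$ other than $c_1$. The total is at least $a+q(\kappa-1)-1\ge R$. We can therefore assign to each coordinate $i\le R$ its own member of $\Pi_1$ or its own pair. Take points with the interpolation property and choose the polynomials as follows.

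If coordinate $i$ has a member of $\Pi_1$, set that member equal to $f_i$. By (8), $v_{ti}$ is an affine function of $F_t$.

If coordinate $i$ has a pair with degree bounds $k$ and $k'=\kappa+1-k$, set its members equal to $P=f_i$ and $P'=f_i^{k'}$. Equation (8) for $P$ gives $v_{ti}=h(F_t)$ with $h\in\Pi_k$. Equation (8) for $P'$ says that $k'f_i^{k'-1}h+\dot P'$ vanishes at every $F_t$. This polynomial has degree at most $\kappa$, so it is zero. Since $\deg\dot P'\le k'$, it follows that $\deg h\le1$.

Thus $v_t$ is an affine function of $F_t$. By (8) and the interpolation property, the $v_t$ determine every $\dot P$. The kernel therefore has dimension at most $R(R+1)$. The image of $\Psi$ has dimension at least the rank of the Jacobian at any point. By (A1), the fiber through a generic point has dimension at most $R(R+1)$.

Invertible affine maps $\tau$ act freely on each fiber by $F_t\mapsto\tau(F_t)$ and $P\mapsto P\circ\tau^{-1}$. Every orbit has dimension $R(R+1)$. A generic fiber therefore consists of finitely many orbits.

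*Step 2: one candidate.* Let $C=\{(\ell(F_1),\dots,\ell(F_m)):\ell\in\Pi_1\}$. This subspace of $\mathbb C^m$ has dimension $R+1$ and is constant on each orbit. By Step 1, the alternatives whose points affinely span give only finitely many subspaces $\tilde C$, and these do not depend on $c_1$.

As $c_1$ varies, its vector of values ranges over all of $C$. For generic $c_1$, this vector lies in none of the subspaces $\tilde C\ne C$. An alternative that also matches the values of $c_1$ must therefore have $\tilde C=C$.

Now suppose that an alternative has points $\tilde F_1,\dots,\tilde F_m$ in a proper affine subspace. Change coordinates so that their affine span is the set where the last few coordinates vanish, and set those variables to zero in each polynomial. These coordinates of the points can then be changed freely without changing any value. Since $m>R+1$, they can be chosen so that the points affinely span and $\tilde C\ne C$. This contradicts the previous paragraph.

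Every alternative therefore has $\tilde C=C$. After an affine change of coordinates, $\tilde F_t=F_t$ for $t\le m$. By the interpolation property, the alternative has the same polynomials.

*Step 3: the last point.* The point $\tilde F_T$ solves $P(f)=P(F_T)$ for each of the at least $R+1$ polynomials in the first list. Fix $F_T$. For any $f\ne F_T$, each equation is a nontrivial linear restriction on a different polynomial. The lists that satisfy all of them have codimension at least $R+1$. Since $f$ varies in only $R$ dimensions, (A1) shows that a generic list admits no solution $f\ne F_T$.

The set of points and lists at which the conclusion fails is constructible by (A1). The three steps show that it has measure zero, so it lies in the zero set of a nonzero polynomial. ∎

*Proof of Theorem 3.* Treat the factors and the coefficients of the polynomials in (5) as free complex parameters. We first show that $M$ generically determines $c_j(F_T)$. If $\kappa\ge2$, this is Lemma 3 with $a=J-K_X$ and $q=J$.

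If $\kappa=1$, let $b=(b_1,\dots,b_R)$. The observed vectors $b(F_1),\dots,b(F_{R+1})$ are generically affinely independent. In any representation of the same $M$, the affine map $b$ is then invertible. Each $c_j$ is thus an affine function of $b$, and the first $R+1$ periods determine that function. Evaluating it at the observed $b(F_T)$ gives $c_j(F_T)$.

Fact (A2) now gives (7) after taking a common denominator. The identities (7) are linear equations with real coefficients in the coefficients of $A_j$ and $B$. Taking real or imaginary parts makes these polynomials real while keeping $B(M)\not\equiv0$. ∎

Table 1 reports $m^*$. Its last row is the case studied by Callaway and Karami (2023).

**Table 1.** Required number of pre-treatment periods.

| Covariates | $R=1$ | $R=2$ | $R=3$ | $R=4$ |
|---|---|---|---|---|
| None ($J=K_X=1$) | 4 | 15 | 56 | 210 |
| Four cells, unrestricted effects ($J=K_X=4$) | 3 | 6 | 10 | 35 |
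| Many cells, unrestricted effects ($J=K_X\ge R+1$) | 3 | 6 | 10 | 15 |
| One binary covariate with a constant effect ($J=2$, $K_X=1$) | 2 | 6 | 20 | 35 |
| At least $R$ exclusion restrictions | 2 | 3 | 4 | 5 |

**Remark 3.** The condition $B(M)\ne0$ plays the role of instrument relevance and involves only observed moments. The proof also shows that, generically, no model with fewer than $R$ factors fits the data. It uses only the stability of the joint law of $(\varepsilon_t,\lambda)$ within cells. Individual loadings may therefore change over time as long as that law does not.

**Example 1.** Take one factor, no covariates and four pre-treatment periods. Let $\Delta_t$ be the gap between the group means in period $t$. Let $\sigma_t^2$ and $\omega_t$ be the untreated group's variance and third central moment.

If $\Delta_1,\dots,\Delta_4$ are distinct, the factor is an affine function of the gap in untreated outcomes. Hence $\sigma_t^2=Q_2(\Delta_t)$ and $\omega_t=Q_3(\Delta_t)$ for $t\le4$, where the quadratic $Q_2$ and the cubic $Q_3$ are found by interpolation. The counterfactual gap in period 5 is a common root of $Q_2(x)-\sigma_5^2$ and $Q_3(x)-\omega_5$. Divide the second polynomial by the first, and call the remainder $\alpha_1x+\alpha_0$. If $\alpha_1\ne0$, then
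$$
ATT=\Delta_5+\alpha_0/\alpha_1 .
$$
For instance, suppose that $\lambda$ is nondegenerate and independent of $\varepsilon_t$ in the untreated group. Then $\alpha_1\ne0$ exactly when $F_5\ne0$ and $\lambda$ has a nonzero third central moment in that group.

## 3 Consequences of Having Too Few Time Periods

Theorem 3 uses a few moments of each cross section. One might hope that higher moments, entire distributions or panel data would lower the number of periods. They do not.

**Theorem 4.** *Let $m<m^*$, and fix any integer $K\ge\kappa$. There is a nonempty open set of values of the factors and of the cell moments of $(\varepsilon_t,\lambda)$ up to order $K$ with the following property. Each of its points is attained by a DGP that satisfies Assumptions 3 and 4 and at which panel data do not identify the ATT.*

The proof is in the Appendix. It finds a second value of $F_T$ that matches the untreated group's moments below order $\kappa$. It then changes the law of the unobservables so that all remaining features of the data match as well.

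The zero set of a nonzero polynomial contains no open set. Theorems 3 and 4 therefore show that **the ATT is generically identified if and only if $m\ge m^*$**. The threshold is the same for panel data and repeated cross sections. Without covariates, it grows like $4^R/\sqrt R$.

## 4 Estimation and Inference

Suppose that the data are $n$ iid draws. With panel data, each draw is $(Y_1,\dots,Y_T,Z,D)$. With repeated cross sections, each draw is $(Y_t,Z,D,t)$, where the period is chosen independently of everything else and each period has positive probability. Replacing the quantities in (6) and (7) by their sample analogues gives
$$
\widehat{ATT}=\sum_j\hat P(Z=j\mid D=1)\left(\hat\Delta_{jT}-\frac{A_j(\hat M)}{B(\hat M)}\right).
$$

**Proposition 1.** *Let the conditions of Theorem 3 hold with $B(M)\ne0$, and let the observed outcomes have finite moments of order $2\kappa$. Then $\sqrt n(\widehat{ATT}-ATT)\to_dN(0,\Sigma)$, and the plug-in delta-method estimator of $\Sigma$ is consistent.*

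*Proof.* Let $S$ collect the products of the cell and period indicators with the powers $0,\dots,\kappa$ of the observed outcomes. Then $\widehat{ATT}=H(\bar S)$ and $ATT=H(E[S])$ for a rational function $H$ whose denominator is nonzero at $E[S]$. The central limit theorem and the delta method give the limit, with $\Sigma=\nabla H'\operatorname{Var}(S)\nabla H$. The variance estimator is consistent by the law of large numbers and the continuity of $\nabla H$. ∎

This is a pointwise result. As with a weak instrument, the approximation can be poor when $B(M)$ is close to zero. The polynomials can be computed by elimination, although they may be complicated when $R$ is large.

## 5 Extensions

### 5.1 Noise with a Time Varying Distribution

Stability of the distribution of unobservables is a substantive assumption. Lochner, Park and Shin (2025) question it for wages. With at least two covariate cells it can be weakened. Add to the outcome in Assumption 3 a term $\nu_t$ that is independent of $(\lambda,\varepsilon_t,Z,D)$. Its distribution may change freely over time, and it may be serially dependent.

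**Proposition 2.** *In this model, let $J\ge2$, and let $k\ge2$ be an integer with $J-K_X+(J-1)(k-1)\ge R+1$. Suppose that the unobservables have finite moments of order $k$. If $m\ge\binom{R+k}{k}$, repeated cross sections generically identify the ATT.*

*Proof.* The intercept absorbs the mean of $\nu_t$. Replace the central moments in (5) by cumulants. The cumulant of order $i$ of $\varepsilon_t+\lambda'f$ belongs to $\Pi_i$, and its coefficients are again free. The term $\nu_t$ adds the same amount to this cumulant in every cell, so subtracting the cumulant of the first untreated cell removes it. For each order from $2$ to $k$, this leaves $J-1$ polynomials for the untreated group and $J$ for the treated group. Apply Lemma 3 with $\kappa=k$, $a=J-K_X$ and $q=J-1$. ∎

With one factor and three covariate cells, three pre-treatment periods suffice. Only means and variances are used, and no covariate needs a time invariant effect.

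### 5.2 Staggered Treatment Adoption

Suppose that cohorts adopt treatment at different dates, without anticipation, and that one cohort is never treated. Let Assumptions 3 and 4 hold with the cohort in place of $D$. Take a cohort with at least $m^*$ pre-treatment periods, and one of its post-treatment periods. Theorem 3 applies to these periods, with the never treated cohort as the untreated group. Every group-time average treatment effect of such a cohort is therefore generically identified.

## 6 Conclusion

Under time homogeneity, changes-in-changes and interactive fixed effects are the only analytic, monotone models in which a short panel identifies the ATT. A researcher who wants to allow several unobservables with changing effects must use a factor structure or make further assumptions about the shocks.

Within the factor model, covariates with time invariant effects can be replaced by additional pre-treatment periods, and formula (4) gives the exact number. The cost is small with one factor. It is quadratic in the number of factors when there are many covariate cells, and exponential when there are no covariates.

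## Appendix: Additional Proofs

### Proof of Theorem 2

**Part (a).** We have $g_{F_T}=h\circ g_{F_m}$ for a strictly increasing function $h$. Varying $u_1$ alone shows that $h$ is an analytic bijection of $I$. By Assumption 2, $h$ carries the law of $Y_m$ to the law of $Y_T(0)$ in each group.

The untreated group's distribution functions therefore satisfy $G_T\circ h=G_m$. By regularity, $G_m$ is strictly increasing on some open interval, so this equation determines $h$ on that interval. Analyticity then determines $h$ on $I$. Applying $h$ to the treated group's $Y_m$ gives the counterfactual law.

**Part (b).** Complexify $V$ and $V_K$. Let $\mathcal G\subset V$ be the Zariski closure of $\{g_f:f\in\mathcal F\}$, and let $e=\dim\mathcal G\le r+1$. The map $f\mapsto g_f$ is analytic and $\mathcal F$ is connected. Hence $\mathcal G$ is irreducible, and any generic property of points in $\mathcal G^T$ holds at $(g_{F_1},\dots,g_{F_T})$ for almost all time effects.

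Let $E_0$ and $E_1$ be the affine spaces of linear functionals on $V_K$ and on $V$ that send $1$ to $1$. Expectations in the two groups define a point $\mu=(\mu_0,\mu_1)\in E=E_0\times E_1$. The values of $\mu_0$ that come from probability laws have nonempty interior among the real points of $E_0$. Since $\dim V_K\le\binom{r+K}{r}$, we have $\dim E<m$. Define
$$
\Phi_\mu(v)=\big(\mu_0(v),\dots,\mu_0(v^K),\ \mu_1(v)\big),\qquad v\in\mathcal G.
$$
The data reveal $\Phi_\mu(g_{F_t})$ for $t\le m$, and the first $K$ coordinates of $\Phi_\mu(g_{F_T})$. We must identify its last coordinate.

*Step 1: for generic $\mu_0$, the first $K$ coordinates determine a generic $v$.* Fix a nonconstant $v\in\mathcal G$ and any $\tilde v\in\mathcal G$ with $\tilde v\ne v$. Let $\mathcal K_i$ be the space of polynomials $p(y)$ of degree at most $i$ with $p(v)=p(\tilde v)$ as functions on $\mathcal X$.

If both $p(y)$ and $yp(y)$ have this property, then $(v-\tilde v)p(v)=0$. By analyticity $p(v)=0$, and so $p=0$. It follows that $\dim\mathcal K_K+\dim\mathcal K_{K-1}\le K+1$. Since $\dim\mathcal K_{K-1}\ge\dim\mathcal K_K-1$, we get $\dim\mathcal K_K\le K/2+1$.

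The functions $v^k-\tilde v^k$ with $k\le K$ therefore span a space of dimension at least $K/2=r+2$. The functionals in $E_0$ that annihilate this space form a set of codimension at least $r+2$, possibly empty. The alternative $\tilde v$ varies in at most $r+1$ dimensions. By (A1), the pairs $(v,\mu_0)$ that admit some such $\tilde v$ lie in a proper subvariety of $\mathcal G\times E_0$. This proves the claim.

Fix $\mu$ with such a generic $\mu_0$, and let $\mathcal Y_\mu$ be the Zariski closure of $\Phi_\mu(\mathcal G)$. It has dimension $e$. By (A2), every point $(w,z)\in\mathcal Y_\mu\subset\mathbb C^K\times\mathbb C$ satisfies
$$
zB(w)=A(w), \tag{9}
$$
where $B(w)\ne0$ at $\Phi_\mu(v)$ for generic $v$.

*Step 2: the pre-treatment periods determine $\mathcal Y_\mu$.* For $\tilde\mu\in E$, let
$$
\mathcal A(\tilde\mu)=\{v\in\mathcal G:\Phi_\mu(v)\in\Phi_{\tilde\mu}(\mathcal G)\}.
$$
Consider the tuples $(\tilde\mu,v_1,\dots,v_m)$ such that $\dim\mathcal A(\tilde\mu)<e$ and every $v_t$ lies in $\mathcal A(\tilde\mu)$. By (A1), they form a constructible set of dimension at most $\dim E+m(e-1)<me$. A generic $(v_1,\dots,v_m)$ belongs to no such tuple.

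For almost all time effects, any $\tilde\mu$ that is consistent with the pre-treatment data therefore has $\mathcal A(\tilde\mu)$ dense in $\mathcal G$. This gives $\mathcal Y_\mu\subset\mathcal Y_{\tilde\mu}$. The latter variety is irreducible and has dimension at most $e$, so the two are equal.

*Step 3.* Under any observationally equivalent DGP, the post-treatment point lies in $\mathcal Y_{\tilde\mu}=\mathcal Y_\mu$ and has the observed first $K$ coordinates $w$. For almost all $F_T$ we have $B(w)\ne0$. Equation (9) then determines the last coordinate, which is $E[Y_T(0)\mid D=1]$. ∎

### Proof of Theorem 4

Suppose first that $\kappa=1$, so that $m\le R$. On the open set where $F_1,\dots,F_T$ are affinely independent, some affine function $w_0+w'f$ is zero at $F_1,\dots,F_m$ and one at $F_T$. Add $(w_0,w)$ to $(\varepsilon_t,\lambda)$ for every treated individual. This leaves the data unchanged and lowers the ATT by one.

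From now on $\kappa\ge2$. By (4),
$$
J-K_X\le R-1,\qquad J(\kappa-1)-K_X\le R. \tag{10}
$$
Let $\vartheta$ denote the vector of factors and cell moments. We construct a base point $\vartheta^\circ$ and show that every nearby $\vartheta$ has the required property.

*Step 1: a family of DGPs.* Let $\iota=(0,\dots,0,1)'$ and $F_T^\circ=\iota$. Since $m+1\le\dim\Pi_\kappa$, we can choose $F_1^\circ,\dots,F_m^\circ$ so that the evaluations at these points and at $-\iota$ are linearly independent functionals on $\Pi_\kappa$.

For a small $\alpha>0$, fixed in Step 4, put
$$
\rho(e)=\tfrac\alpha2\exp(-\alpha|e|),\qquad p^\circ(e,l)=2^{-R}\rho(e)\,1\{l\in[-1,1]^R\}.
$$
Fix a smooth, compactly supported, nonzero function $\zeta(e)\ge0$. Consider densities $p^\circ(1+\zeta\pi)$, where $\pi(e,l)$ is a polynomial of degree at most $K$ with small coefficients. The map from $\pi$ to the moments of orders $0$ to $K$ is affine, and its linear part is a positive definite Gram matrix. Every moment array near that of $p^\circ$ is therefore attained by exactly one such density, which depends continuously on the array. By uniqueness, an array that is symmetric under $l_R\mapsto-l_R$ gives a symmetric density.

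In untreated cell $j$, let $(\varepsilon_t,\lambda)$ have a density $p_j$ from this family. In each treated cell, use a density from the same family with $\lambda$ shifted by $\iota$. In all cells, let $\varepsilon_1,\dots,\varepsilon_T$ be iid given $\lambda$.

*Step 2: a second value of the factor.* Let $\mathcal P$ be the list of the $b_i$ and of the $P_{j0k}$ with $2\le k\le\kappa-1$. By (10), it has at most $R$ members, and at most $R-1$ of them are restricted to be affine.

As the symmetric untreated arrays vary, $\mathcal P$ ranges over an open set of lists that are even in $f_R$. Some even list has linearly independent gradients at $-\iota$: use $f_1,\dots,f_{R-1}$ in turn, starting with the affine members, and use $f_R^2$ if there is an $R$th member. A generic even list therefore has this property. Choose symmetric untreated arrays with this property, as close to those of $p^\circ$ as desired. Choose treated arrays with $E[\lambda_R\mid D=1]\ne0$. This completes $\vartheta^\circ$.

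At $\vartheta^\circ$, the point $\tilde f=-\iota$ solves
$$
P(\tilde f)=P(F_T)\qquad\text{for all }P\in\mathcal P. \tag{11}
$$
By the implicit function theorem, (11) has a solution $\tilde f$ for every nearby $\vartheta$, and $\tilde f\to-\iota$ as $\vartheta\to\vartheta^\circ$. The equations for the $b_i$ imply that
$$
a_{j0}(F_T)-a_{j0}(\tilde f)=X_j'\gamma\qquad\text{for all }j,
$$
for some vector $\gamma$ that tends to zero. The alternative DGP replaces $(F_T,\beta_T)$ by $(\tilde f,\beta_T+\gamma)$.

*Step 3: matching the cross sections.* Under $p_j$, let $r_j$ be the density of $\varepsilon_T+\lambda'F_T-X_j'\gamma$ minus the density of $\varepsilon_T+\lambda'\tilde f$. By Step 2, the moments of $r_j$ of orders $0$ to $\kappa-1$ vanish. At $\vartheta^\circ$ we have $r_j=0$ by symmetry. The ratio $p_j(e-s,l)/\rho(e)$ is continuous in $s$ and in the moment array, uniformly in $(e,l)$. Hence
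$$
\eta:=\max_j\,\sup_y|r_j(y)|/\rho(y)\to0\qquad\text{as }\vartheta\to\vartheta^\circ.
$$

Let $H_j$ be the $\kappa$-fold antiderivative of $r_j$ from $-\infty$. Because the moments vanish, each of the successive antiderivatives can also be computed from $+\infty$. The tails of $\rho$ are exponential, so $|H_j^{(i)}|\le\alpha^{i-\kappa}\eta\rho$ for $0\le i\le\kappa$.

By the choice of factors in Step 1, there is $Q\in\Pi_\kappa$ with $Q(F_t)=0$ for $t\le m$ and $Q(\tilde f)=1$. Its coefficients stay bounded near $\vartheta^\circ$. Let $\bar Q$ be the homogeneous polynomial of degree $\kappa$ with $\bar Q(1,f)=Q(f)$. Let $\chi$ be a smooth probability density supported inside $(-1,1)^R$. Define
$$
q_j(e,l)=\bar Q(\partial_e,\partial_l)\big[H_j(e+l'\tilde f)\,\chi(l)\big].
$$
Then $|q_j|\le C\eta\,p^\circ$, where $C$ does not depend on $\vartheta$. For any $f$ and any smooth, compactly supported $\phi$, integration by parts gives
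$$
\int\phi(e+l'f)\,q_j\,de\,dl=(-1)^\kappa Q(f)\int\phi^{(\kappa)}(e+l'f)\,H_j(e+l'\tilde f)\,\chi(l)\,de\,dl.
$$
The right side is zero for $f=F_1,\dots,F_m$. For $f=\tilde f$, it equals $\int\phi\,r_j$.

For small $\eta$, therefore, $\tilde p_j=p_j+q_j$ is a probability density. Together with $(\tilde f,\beta_T+\gamma)$, it reproduces the law of $Y_t$ in untreated cell $j$ in every period.

*Step 4: matching the panel.* Let $s_t=Y_t-X_j'\beta_t$, using the original $\beta_t$. The original density of $(\lambda,s_t)$ is $p_j(s-l'F_t,l)$. The alternative requires the density $\tilde p_j(s-l'F_t,l)$ for $t\le m$, and $\tilde p_j(s-X_j'\gamma-l'\tilde f,l)$ for $t=T$. Let $\delta_t$ be the required density minus the original one. By Step 3, its $s$-marginal is zero. Its $l$-marginal is $\int q_j\,de$ for every $t$. Apply Lemma 2 with $N=T$ and $\rho_t=\rho$.

Fix $\epsilon>0$. Choose $\alpha$ small, then the base arrays close to those of $p^\circ$, and then $\vartheta$ close to $\vartheta^\circ$. Since $\exp(-\alpha|h|)\le\rho(s-h)/\rho(s)\le\exp(\alpha|h|)$, all the densities in the previous paragraph then lie between $(1-\epsilon)p^\circ(s,l)$ and $(1+\epsilon)p^\circ(s,l)$. Write
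$$
\bar p=2^{-R}\,1\{l\in[-1,1]^R\}\prod_{t=1}^T\rho(s_t).
$$
The original joint density of $(\lambda,s_1,\dots,s_T)$ is at least $(1-\epsilon)^T(1+\epsilon)^{1-T}\bar p$, while $|\delta|\le2\epsilon(2T-1)\bar p$. If $\epsilon$ is small enough, depending only on $T$, adding $\delta$ gives a probability density.

Under this density, $(Y_1,\dots,Y_T)$ has its original joint law. Define $\tilde\varepsilon_t=s_t-\lambda'F_t$ for $t\le m$ and $\tilde\varepsilon_T=s_T-X_j'\gamma-\lambda'\tilde f$. Each pair $(\tilde\varepsilon_t,\lambda)$ has density $\tilde p_j$, so Assumption 3 holds.

*Step 5: the ATT differs.* Leave the treated group's unobservables and $Y_T(1)$ unchanged. The two DGPs then give the same panel data. Their counterfactual means differ by
$$
E[X'\gamma+\lambda'(\tilde f-F_T)\mid D=1].
$$
As $\vartheta\to\vartheta^\circ$, this tends to $-2E[\lambda_R\mid D=1]\ne0$. The ATT is therefore not identified for any $\vartheta$ in a neighborhood of $\vartheta^\circ$. ∎
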